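\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bff}{{\bf f}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bz}{\boldsymbol\zeta}
\newcommand{\Q}{\mathcal Q}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\hh}{\mathcal H^{n-1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{Second-order regularity for the $p$-Laplace system:\\
every exponent in the plane, and $p\ge 9/8$ in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

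\begin{document}
\maketitle

\begin{abstract}
The stress $|\nabla\bu|^{p-2}\nabla\bu$ of a solution to the $p$-Laplace system with a square integrable datum is proved to be in $W^{1,2}$ for every $p>1$ in two dimensions, and for $p\ge\frac98$ in any dimension. The range previously known was $p>4-2\sqrt2\approx1.1716$. The estimates hold locally, and globally for Dirichlet and Neumann problems in convex domains or under a capacitary condition on the curvature of the boundary. They come from a Bochner identity with a matrix weight. It is also shown that, in three or more dimensions, no pointwise inequality of this kind holds for $p$ close to $1$.
\end{abstract}

\section{Introduction}

This paper deals with the square integrability of the derivatives of the stress $|\nabla\bu|^{p-2}\nabla\bu$ in the system
\begin{equation}\label{sys}
-\dv(|\nabla\bu|^{p-2}\nabla\bu)=\bff\qquad\text{in }\Omega,
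\end{equation}
where $\Omega\subset\R^n$ is open, $n\ge2$, and $\bu,\bff$ take values in $\R^N$, $N\ge1$. We consider local solutions, as well as solutions subject to
\begin{equation}\label{dir}
\bu=0\quad\text{on }\partial\Omega
\end{equation}
or to
\begin{equation}\label{neu}
\frac{\partial\bu}{\partial\nu}=0\quad\text{on }\partial\Omega .
\end{equation}
Here $\nu$ is the outer unit normal. With \eqref{neu} it is always understood that $\int_\Omega\bff\,dx=0$.

The stress can be in $W^{1,2}$ only if $\bff\in L^2$. Cianchi and Maz'ya proved the converse for every $p>1$ when $N=1$ \cite{CM1}, and for $p>\frac32$ when $N\ge2$ \cite{CM2}. Balci, Cianchi, Diening and Maz'ya \cite{BCDM} lowered the bound for systems to $p>4-2\sqrt2$, for local solutions and Dirichlet problems. They showed that their pointwise inequality fails for smaller $p$, and asked whether the restriction is needed for the regularity itself. To our knowledge their range has not been enlarged since, in any dimension. Related weighted estimates for systems can be found in \cite{MMSV,SSV}.

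We answer this question in the plane, where no restriction is needed, and we lower the threshold in every other dimension. Our standing assumption is
\begin{equation}\label{range}
n=2\ \text{ and }\ p>1,\qquad\text{or}\qquad n\ge3\ \text{ and }\ p\ge\tfrac98 .
\end{equation}

The proofs in \cite{CM1,CM2,BCDM} bound $|\nabla\bu|^{2p-4}|\nabla^2\bu|^2$ by $|\bff|^2$ and the divergence of one particular vector field. We change the field. With $\bu_i=\partial_i\bu$ and $\bu_{il}=\partial_i\partial_l\bu$, and with $V=V(\nabla\bu)$ a symmetric $n\times n$ matrix, let
\begin{equation}\label{X}
X_V[\bu]=\tfrac12V\,\nabla|\nabla\bu|^2-(\nabla\bu)^T\sum_{i,l}V_{il}\,\bu_{il}.
\end{equation}
Whatever $V$ is, $\dv X_V[\bu]$ contains no third derivatives. The earlier papers use $V=|\nabla\bu|^{2p-4}I$. Our weights depend also on $(\nabla\bu)^T\nabla\bu$. For $N=1$ this freedom is useless, since such weights only reproduce the scalar ones. For systems it is what takes us below $4-2\sqrt2$.

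Bochner formulas with tensor weights are classical in geometry, see e.g.\ \cite{CY}. Checking positivity only on Hessians compatible with the homogeneous equation is a device familiar from the scalar theory \cite{DPZZ,HS}. The passage from a pointwise inequality to local and global estimates follows the scheme of \cite{CM2}, with a different regularization of the operator. The new ingredients are the weights of Lemmas \ref{L:plane} and \ref{L:high}, and the obstruction described next.

The case $n\ge3$, $1<p<\frac98$ is not settled here, and we do not claim that $\frac98$ is optimal. We do prove that the planar argument has no counterpart in higher dimensions. If $n\ge3$, $N\ge2$ and $p$ is close to $1$, then no field in a class much larger than \eqref{X} yields the required pointwise inequality.

\section{Main results}

For a bounded Lipschitz domain $\Omega$, let $d_\Omega$ be its diameter and $L_\Omega$ its Lipschitz characteristic, that is, a bound for the Lipschitz constants of the boundary charts and for the reciprocals of their radii. Constants depend on these quantities only through upper bounds. We write $\partial\Omega\in W^{2,1}$ if the charts have integrable second weak derivatives. In this case $\B$ denotes the weak second fundamental form and, as in \cite{CM2},
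\[
\K_\Omega(r)=\sup_{x\in\partial\Omega}\ \sup_{E\subset\partial\Omega\cap B_r(x)}\frac{\int_E|\B|\,d\hh}{{\rm cap}_{B_1(x)}(E)},\qquad 0<r<1,
\]
where ${\rm cap}_{B_1(x)}$ is the $W^{1,2}$-capacity relative to $B_1(x)$.

If $n\ge3$ and $p$ is small, a datum in $L^2$ need not produce a weak solution. We therefore work with approximable solutions, whose definition is recalled in Sections \ref{S:loc} and \ref{S:glob}. If $n=2$, these are just the weak solutions.

\begin{theorem}[Global estimate, capacitary condition]\label{T:cap}
Assume \eqref{range}, and let $\Omega\subset\R^n$ be a bounded Lipschitz domain with $\partial\Omega\in W^{2,1}$. There is $c_0=c_0(n,N,p,L_\Omega,d_\Omega)>0$ with the following property. Suppose that
\begin{equation}\label{cap}
\lim_{r\to0^+}\K_\Omega(r)<c_0 .
\end{equation}
If $\bff\in L^2(\Omega,\R^N)$ and $\bu$ is an approximable solution to \eqref{sys}$+$\eqref{dir} or to \eqref{sys}$+$\eqref{neu}, then $|\nabla\bu|^{p-2}\nabla\bu\in W^{1,2}(\Omega,\R^{N\times n})$ and
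\begin{equation}\label{main}
n^{-1/2}\|\bff\|_{L^2(\Omega)}\le\big\||\nabla\bu|^{p-2}\nabla\bu\big\|_{W^{1,2}(\Omega)}\le C\|\bff\|_{L^2(\Omega)},
\end{equation}
where $C=C(\Omega,N,p)$.
\end{theorem}

Let $\mathcal X$ be the Marcinkiewicz space $L^{n-1,\infty}$ if $n\ge3$, and $L^{1,\infty}\log L$ if $n=2$.

\begin{corollary}[Global estimate, integrable curvatures]\label{C:marc}
Theorem \ref{T:cap} remains true if \eqref{cap} is replaced by
$\lim_{r\to0^+}\sup_{x\in\partial\Omega}\|\B\|_{\mathcal X(\partial\Omega\cap B_r(x))}<c_0'$, for a suitable $c_0'=c_0'(n,N,p,L_\Omega,d_\Omega)>0$. In particular, it applies to every bounded domain of class $C^2$.
\end{corollary}

\begin{theorem}[Global estimate, convex domains]\label{T:conv}
Assume \eqref{range}. Then the conclusions of Theorem \ref{T:cap} hold in every bounded convex open set $\Omega\subset\R^n$.
\end{theorem}

\begin{theorem}[Local estimate]\label{T:loc}
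Assume \eqref{range}. Let $\Omega\subset\R^n$ be open, $\bff\in L^2_{\rm loc}(\Omega,\R^N)$, and let $\bu$ be an approximable local solution to \eqref{sys}. Then $\bA=|\nabla\bu|^{p-2}\nabla\bu$ belongs to $W^{1,2}_{\rm loc}(\Omega,\R^{N\times n})$, and
\begin{equation}\label{loc}
R^{-1}\|\bA\|_{L^2(B_R)}+\|\nabla\bA\|_{L^2(B_R)}\le C\big(\|\dv\bA\|_{L^2(B_{2R})}+R^{-\frac n2-1}\|\bA\|_{L^1(B_{2R})}\big)
\end{equation}
for all concentric balls $B_R\subset B_{2R}\subset\subset\Omega$. Here $\dv\bA=-\bff$ and $C=C(n,N,p)$.
\end{theorem}

Our last result concerns the method. Consider the fields with components
\begin{equation}\label{genX}
X_j[\bu]=\sum_{i,l}\mathfrak a^{ij}_l(\nabla\bu)\cdot\bu_{il},\qquad
\mathfrak a^{ij}_l=-\mathfrak a^{ji}_l\in C^1(\R^{N\times n}\setminus\{0\},\R^N),
\end{equation}
where the $\mathfrak a^{ij}_l$ are positively homogeneous of degree $2p-3$. The antisymmetry removes third derivatives from $\dv X$, and the degree is dictated by scaling. The field \eqref{X} corresponds to $\mathfrak a^{ij}_l=V_{lj}\bu_i-V_{li}\bu_j$.

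\begin{proposition}[An obstruction for $n\ge3$]\label{P:no}
There is an absolute constant $p_0>1$ such that, if $n\ge3$, $N\ge2$ and $1<p<p_0$, then no field \eqref{genX} and constant $C$ satisfy
\begin{equation}\label{pw0}
|\nabla\bu|^{2p-4}|\nabla^2\bu|^2\le C\big|\dv(|\nabla\bu|^{p-2}\nabla\bu)\big|^2+\dv X[\bu]\quad\text{in }\{\nabla\bu\ne0\}
\end{equation}
for all smooth $\bu$.
\end{proposition}

This is not a counterexample to \eqref{loc}. By contrast, Section \ref{S:key} shows that \eqref{pw0} does hold under \eqref{range}.

\section{Key inequalities}\label{S:key}

We first estimate operators that are uniformly elliptic and whose exponent varies slowly. Let $J$ be the closed interval with endpoints $p-1$ and $1$. For $\eta>0$, let $\mathcal C_\eta$ be the class of smooth functions $a:[0,\infty)\to(0,\infty)$ that are constant near $0$ and near $\infty$, and such that
\[
q_a(t):=1+\frac{ta'(t)}{a(t)}\in J,\qquad |tq_a'(t)|\le\eta\qquad\text{for }t>0 .
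\]

\begin{theorem}\label{T:key}
Assume \eqref{range}. There is $\eta=\eta(n,N,p)>0$ such that the following holds for every $a\in\mathcal C_\eta$, with $\bA=a(|\nabla\bu|)\nabla\bu$.

(i) Inequality \eqref{loc} holds for all $\bu\in W^{2,2}(B_{2R},\R^N)$, with $C=C(n,N,p)$.

(ii) Let $\Omega$ be a smooth bounded domain. There are $c_1,r_1>0$, depending on $n,N,p,L_\Omega,d_\Omega$, such that if $0<r\le r_1$ and either $\K_\Omega(r)\le c_1$ or $\Omega$ is convex, then
\begin{equation}\label{glob}
\|\bA\|_{W^{1,2}(\Omega)}\le C\big(\|\dv\bA\|_{L^2(\Omega)}+\|\bA\|_{L^1(\Omega)}\big)
\end{equation}
for all $\bu\in W^{2,2}(\Omega,\R^N)$ satisfying \eqref{dir} or \eqref{neu}. Here $C=C(n,N,p,L_\Omega,d_\Omega,r)$.
\end{theorem}

The proof requires a study of $\dv X_V[\bu]$. Differentiating \eqref{X} gives
\begin{equation}\label{boch}
\begin{split}
\dv X_V[\bu]={}&\sum_{i,j,l}V_{lj}\,\bu_{ij}\cdot\bu_{il}-\Delta\bu\cdot\sum_{i,l}V_{il}\bu_{il}\\
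&+\sum_{i,j,l}\big[(\partial_jV_{lj})\,\bu_i\cdot\bu_{il}-(\partial_jV_{il})\,\bu_j\cdot\bu_{il}\big].
\end{split}
\end{equation}
For $P\in\R^{N\times n}\setminus\{0\}$, set $M=P^TP/|P|^2$ and $\kappa=\tr M^2\in[\frac1n,1]$. A \emph{weight} is a map
\[
W(P)=b(\kappa)I+K(\kappa)M,
\]
with $b,K$ smooth on $[\frac1n,1]$, whose values are positive definite.

Let $q>0$, which plays the role of $p-1$, and let $\theta=1-q$. Take $V=|P|^{2q-2}W(P)$. At a point where $P=\nabla\bu$ has norm $1$, expression \eqref{boch} is a quadratic form $\Q$ in $\nabla^2\bu$. Put $\bz=\nabla|\nabla\bu|$. The equation $\dv(|\nabla\bu|^{q-1}\nabla\bu)=0$ at that point reads
\begin{equation}\label{ker}
\Delta\bu=\theta P\bz .
\end{equation}
We call $W$ \emph{$q$-admissible} if, for every $|P|=1$, one has $\Q>0$ on all nonzero Hessians satisfying \eqref{ker}.

Let us compute $\Q$ under \eqref{ker}. Adding zero components and rotating the domain and the target, we may assume that $N\ge n$ and $\bu_l=\sigma_l{\bf e}_l$ at the given point, with $\sigma_l\ge0$. The numbers $\lambda_l=\sigma_l^2$ add up to $1$. Apply \eqref{boch} to $|P|^{2q-2}I$ and to $|P|^{2q-4}P^TP$, and use $\partial_j(P^TP)_{il}=\bu_{ij}\cdot\bu_l+\bu_i\cdot\bu_{lj}$. This yields
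\begin{equation}\label{Q}
\Q=b\,\Q^0+K\Q^1+\nabla b\cdot X^0+\nabla K\cdot X^1,
\end{equation}
where $b$ and $K$ are regarded as functions of $x$, and
\begin{align*}
X^0&=\bz-\theta M\bz,\qquad X^1=M\bz-P^T\sum_l\lambda_l\bu_{ll},\\
\Q^0&=|\nabla^2\bu|^2-2\theta|\bz|^2+\theta^2|P\bz|^2,\\
\Q^1&=\sum_{i,l}\lambda_l|\bu_{il}|^2+|\bz|^2-2\sum_{i,j,l}(\bu_j\cdot\bu_{il})(\bu_l\cdot\bu_{ij})-(3-q)\,\bz\cdot X^1 .
\end{align*}
The entries of the Hessian fall into blocks of three kinds, and $\Q$ does not couple different blocks.

\smallskip\noindent
(a) The entries $u^\alpha_{il}$ with $\alpha>n$. They contribute $\sum(b+K\lambda_l)(u^\alpha_{il})^2$, which is positive definite because $W$ is.

\smallskip\noindent
(b) For each set of three distinct indices in $\{1,\dots,n\}$, say $1,2,3$, the entries $y_1=u^1_{23}$, $y_2=u^2_{13}$, $y_3=u^3_{12}$. If $K\ge0$, they contribute
\begin{equation}\label{triple}
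2b\sum_jy_j^2+K\sum_{j<l}\big[(\sigma_ly_j-\sigma_jy_l)^2-2\sigma_j\sigma_ly_jy_l\big]\ge2\sum_j(b-K\lambda_j)y_j^2 .
\end{equation}

\noindent
(c) For each $k\le n$, the entries $u^l_{lk}$, $1\le l\le n$, and $z_j=u^k_{jj}$, $j\ne k$.

\smallskip
Fix $k$. From now on, sums over $j$ run over $j\ne k$. Write
\begin{gather*}
\lambda=\lambda_k,\quad\mu=1-\lambda,\quad c=\sqrt\lambda,\quad s=\sqrt\mu,\quad
\zeta=\zeta_k=\sum_l\sigma_lu^l_{lk},\quad u^l_{lk}=\sigma_l\zeta+\xi_l,\\
Y=\sum_j\sigma_j\xi_j=-c\,\xi_k,\qquad Y_1=\sum_j\lambda_j\sigma_j\xi_j,\qquad Z=\sum_j\lambda_jz_j .
\end{gather*}
The $k$-th component of \eqref{ker} becomes $\xi_k+\sum_jz_j=-qc\zeta$. Block (c) contributes
\[
\Q_k=b\,\Q^0_k+K\Q^1_k+\partial_kb\,X^0_k+\partial_kK\,X^1_k
\]
to \eqref{Q}, where
\begin{equation}\label{block}
\begin{split}
\Q^0_k&=(2q\mu+q^2\lambda)\zeta^2+2\zeta Y+\xi_k^2+\sum_j(2\xi_j^2+z_j^2),\\
\Q^1_k&=\Big(\mu^2-\sum_j\lambda_j^2+q\lambda\mu\Big)\zeta^2+\big[(1+q)(\lambda Y-cZ)-2Y_1\big]\zeta-\lambda\xi_k^2\\
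&\quad+\sum_j\big[(\lambda-\lambda_j)\xi_j^2-4c\sigma_j\xi_jz_j+\lambda_jz_j^2\big],\\
X^0_k&=(1-\theta\lambda)\zeta,\qquad X^1_k=\lambda\mu\zeta+\lambda Y-cZ,\qquad\partial_k\kappa=4(Y_1-\lambda Y).
\end{split}
\end{equation}
To check the second formula, note that the first three terms of $\Q^1$ contribute
\[
\zeta^2-\lambda(u^k_{kk})^2+\sum_j\big[(\lambda-\lambda_j)(u^j_{jk})^2-4c\sigma_ju^j_{jk}z_j+\lambda_jz_j^2\big].
\]
Let $\tau=-\xi_k/s$ if $\mu>0$. If $\mu=0$, then $\xi_k=0$ and we let $\tau=0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{tau}
\xi_k=-s\tau,\qquad Y=cs\,\tau,\qquad\sum_j\xi_j^2\ge\lambda\tau^2 .
\end{equation}

The threshold of \cite{BCDM} is recovered at once.

\begin{lemma}\label{L:old}
The weight $W=I$ is $q$-admissible for $q>3-2\sqrt2$.
\end{lemma}

\begin{proof}
Blocks (b) are positive definite by \eqref{triple}. By \eqref{tau},
\[
\Q_k^0\ge(2q\mu+q^2\lambda)\zeta^2+2cs\,\zeta\tau+(\mu+2\lambda)\tau^2 .
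\]
This form is positive definite, since $(2q\mu+q^2\lambda)(\mu+2\lambda)\ge(2\sqrt q+q)^2\lambda\mu$ and $2\sqrt q+q>1$. If $\zeta=\tau=0$, then $\Q^0_k=\sum_j(2\xi_j^2+z_j^2)$.
\end{proof}

\begin{lemma}\label{L:plane}
If $n=2$ and $0<q<\frac12$, there exists a $q$-admissible weight.
\end{lemma}

\begin{proof}
There are no blocks (b). Set $m=2cs\in[0,1]$ and $D=\lambda-\mu$, so that $D^2=1-m^2$ and $\kappa=1-\frac12m^2$. We look for a weight
\[
W=I+K(m)\big(M-\tfrac12m^2I\big),
\]
with $K$ a smooth function of $m^2$. Block (c), subject to \eqref{ker}, is parametrized by $(\zeta,\tau)\in\R^2$ through
\[
\xi_k=-s\tau,\qquad\xi_j=c\tau,\qquad z_j=s\tau-qc\zeta .
\]
(Here we allow $\tau\neq0$ also when $\mu=0$.) From \eqref{block} we get $\partial_k(m^2)=4mD\tau$ and
\begin{align*}
\Q^0_k&=q(1+q-\theta D)\zeta^2+\theta m\,\zeta\tau+2\tau^2,\\
\Q^1_k&=\tfrac12q(1+q)m^2\zeta^2+m\big[(1+2q)D-\tfrac12\theta\big]\zeta\tau+(1-2m^2)\tau^2,\\
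\Q^1_k-\tfrac12m^2\Q^0_k-2mD\tau X^0_k&=\tfrac12q\theta m^2D\zeta^2+m\big[qD+\tfrac12\theta(1-3m^2)\big]\zeta\tau+(1-3m^2)\tau^2,\\
X^1_k-\tfrac12m^2X^0_k&=\tfrac12mD\big(\tfrac12\theta m\zeta+\tau\big).
\end{align*}
The form $\Q_k$ is the first expression, plus $K$ times the third, plus $2DK'\tau$ times the fourth. In terms of
\[
g(m)=m+\tfrac12m(1-m^2)K(m),\qquad e=\tfrac12mDK,
\]
it takes the form $\Q_k=\sA\zeta^2+\sB\zeta\tau+\sC\tau^2$, with
\begin{equation}\label{ABC2}
\sA=q\big[1+q-\theta(D-me)\big],\qquad\sB=2qe+\theta mg',\qquad\sC=2g' .
\end{equation}
Note that $De=g-m$ and $D(D-me)=1-mg$. For $\delta\ge0$ we choose
\[
g(m)=m\Big(\frac{1+\delta}{m^2+\delta}\Big)^{\frac12-q},\qquad\text{that is,}\qquad K(m)=\frac{2\,(g(m)/m-1)}{1-m^2}.
\]
If $\delta>0$, then $K$ is a smooth function of $m^2\in[0,1]$. For $m>0$ we have $\beta:=mg'/g\in[2q,1]$ and $m\le g\le1$. Hence $K\ge0$ and, since $g-m\le g(1-m)$,
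\[
|e|\le g\omega,\qquad\text{where }\omega=\sqrt{\frac{1-m}{1+m}} .
\]
The eigenvalue of $W$ associated with $\lambda$ is $1+K\lambda D$. It is at least $1$ if $D\ge0$, and it equals $1+ec/s>0$ if $D<0$. So $W$ is a weight for every $\delta>0$.

Suppose first that $m\le q^2$ and $\delta>0$. Then $\sA\ge q(2q-m)\ge q^2$. If $m=0$, then $\sB=0<\sC$. If $m>0$, then $|\sB|\le2\beta g\le 2$ and $\sC\ge2\beta g/q^2$, so that $\sB^2\le4\beta g<4\sA\sC$.

Suppose next that $q^2\le m\le1$. On this set the coefficients \eqref{ABC2} converge uniformly as $\delta\to0^+$, because $g$ converges in $C^1$ and $g(1)=1$. It therefore suffices to prove positive definiteness for $\delta=0$, that is, for $g=m^{2q}$. By concavity, $m(1-g)\le2q(1-m)$, whence $0\le1-mg\le(1+2q)(1-m)$. It follows that $D-me\le(1+2q)\omega$, whatever the sign of $D$. Thus
\[
\sA\ge q\big[(1+q)(1-\omega)+2q^2\omega\big]>q(1-\omega),\qquad|\sB|\le2qg(1+\omega),\qquad\sC=\frac{4qg}m .
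\]
The inequality $\sB^2<4\sA\sC$ now follows from $g\le1$ and
\[
m(1+\omega)^2=(1-\omega)\frac{(1+\omega)^3}{1+\omega^2}\le4(1-\omega).
\]
Hence $W$ is $q$-admissible for all small $\delta>0$.
\end{proof}

\begin{lemma}\label{L:high}
For every $n\ge2$, the weight $W=\big(\frac13+\frac34\kappa\big)I+M$ is $q$-admissible for $\frac18\le q\le\frac3{16}$.
\end{lemma}

\begin{proof}
Here $K=1$ and $b=\frac13+\frac34\kappa$. For each $l$,
\[
b-\lambda_l=\tfrac34\big(\lambda_l-\tfrac23\big)^2+\tfrac34\sum_{i\ne l}\lambda_i^2>0 .
\]
By \eqref{triple}, blocks (b) are positive definite. It remains to consider $\Q_k$.

\smallskip\noindent\emph{Step 1: reduction to a binary form.}
Let $\gamma=3(1-\theta\lambda)\in[0,3]$ and $w=(\sum_j\lambda_j^2)^{1/2}\in[0,\mu]$, so that $b=\frac13+\frac34(\lambda^2+w^2)$. By \eqref{block},
\begin{equation}\label{Qk}
\begin{split}
\Q_k={}&\big[b(2q\mu+q^2\lambda)+\mu^2+q\lambda\mu\big]\zeta^2+\big[2b+(1+q-\gamma)\lambda\big]\zeta Y+(b-\lambda)\xi_k^2\\
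&+(2b+\lambda)\sum_j\xi_j^2-\sum_j\lambda_j\big[\xi_j^2+(2-\gamma)\sigma_j\xi_j\zeta+\lambda_j\zeta^2\big]\\
&+\sum_j\big[(b+\lambda_j)z_j^2-c\sigma_j\big(4\xi_j+(1+q)\sigma_j\zeta\big)z_j\big].
\end{split}
\end{equation}
The square bracket in the second line is nonnegative, since $|2-\gamma|\le2$. So replacing the factor $\lambda_j$ in front of it by $w$ does not increase the expression. Since $\lambda_j/(b+\lambda_j)\le\mu/(\lambda+\mu)=\mu$, the $j$-th term in the third line is at least $-\frac14\lambda\mu\big(4\xi_j+(1+q)\sigma_j\zeta\big)^2$. Hence
\begin{equation}\label{Qk2}
\Q_k\ge\sA\zeta^2+\sB\zeta Y+(b-\lambda)\xi_k^2+\mathsf E\sum_j\xi_j^2,
\end{equation}
where
\begin{align*}
\sA&=b(2q\mu+q^2\lambda)+\mu(\mu-w)+q\lambda\mu-\tfrac14(1+q)^2\lambda\mu^2,\\
\sB&=2b+(1+q-\gamma)\lambda-(2-\gamma)w-2(1+q)\lambda\mu,\\
\mathsf E&=2b+\lambda-w-4\lambda\mu\ \ge\ \tfrac12-3\lambda+\tfrac{11}2\lambda^2>0 .
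\end{align*}
By \eqref{tau},
\[
\Q_k\ge\mathcal F:=\sA\zeta^2+cs\,\sB\,\zeta\tau+\sC\tau^2,\qquad\sC=b(1+\lambda)+\lambda(\lambda-\mu-w-4\lambda\mu).
\]
It is enough to show that $\mathcal F$ is positive definite. Indeed, $\Q_k\le0$ then forces $\zeta=\tau=0$, next $\xi_l=0$ for all $l$ by \eqref{Qk2}, and finally $z_j=0$ by \eqref{Qk}.

\smallskip\noindent\emph{Step 2: elimination of $w$.}
Regard $b$ and $w$ as independent variables. Then $\mathcal F$ is affine in $(b,w)$, and
\[
\partial_w\mathcal F=-\big(\mu\zeta^2+(2-\gamma)cs\,\zeta\tau+\lambda\tau^2\big)\le0 .
\]
Let
\[
(b_1,w_1)=\big(\tfrac13+\tfrac34(\lambda^2+\mu^2),\,\mu\big),\qquad(b_2,w_2)=\big(\tfrac13+\tfrac34\lambda^2,\,\tfrac12\mu\big).
\]
If $w=t\mu$ with $t\in[0,1]$, the actual value of $b$ is $t^2b_1+(1-t^2)b_2$, and $w\le t^2w_1+(1-t^2)w_2$. So we only need to treat these two points. Denote the corresponding coefficients by $\sA_i,\sB_i,\sC_i$. We must show that
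\begin{equation}\label{goal}
\sA_i>0,\qquad4\sA_i\sC_i>\lambda\mu\,\sB_i^2\qquad\text{for }\lambda\in[0,1],\ i=1,2 .
\end{equation}

\smallskip\noindent\emph{Step 3: reduction to $q=\frac18$.}
The coefficients $\sC_i$ do not depend on $q$. Since $2\theta b_i\ge\frac{13}{24}>\mu-w_i$,
\[
\partial_q\sA_i-\sA_i=b_i\big(2\theta\mu+q(2-q)\lambda\big)-\mu(\mu-w_i)+\theta\lambda\mu\big(1-\tfrac14(1+q)\mu\big)\ge0 .
\]
Moreover,
\[
\sB_1=\tfrac{19}6-(11-2q)\lambda+(11-4q)\lambda^2,\qquad
\sB_2=\tfrac76-\big(6-\tfrac q2\big)\lambda+\big(8-\tfrac{5q}2\big)\lambda^2 .
\]
Both polynomials in $\lambda$ have negative discriminant for $q=-2$ and for $q=\frac3{16}$. Being affine in $q$, they are positive for all $q\in[-2,\frac3{16}]$. Hence, in our range, $\sB_i>0$ and $\sB_i-2\partial_q\sB_i=\sB_i(q-2)>0$, the last expression denoting the value at $q-2$. Thus $\sA_i\exp(-q)$ is nondecreasing in $q$, and $\sB_i^2\exp(-q)$ is decreasing. It suffices to prove \eqref{goal} for $q=\frac18$.

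\smallskip\noindent\emph{Step 4: the case $q=\frac18$.}
For $\lambda=1$ we have $\sA_i=\frac{13}{768}$ and $\sC_i=\frac{19}6$, so \eqref{goal} holds. Otherwise write $\lambda=y/(1+y)$ with $y\ge0$, and set
\[
\widehat\sA_i=768(1+y)^3\sA_i,\qquad\widehat\sB_i=48(1+y)^2\sB_i,\qquad\widehat\sC_i=12(1+y)^3\sC_i .
\]
Then
\begin{align*}
\widehat\sA_1&=208-6y+312y^2+13y^3,&\widehat\sA_2&=448+369y+312y^2+13y^3,\\
\widehat\sB_1&=152-212y+140y^2,&\widehat\sB_2&=56-173y+140y^2,\\
\widehat\sC_1&=13+10y-31y^2+38y^3,&\widehat\sC_2&=4-2y-25y^2+38y^3 .
\end{align*}
Clearly $\widehat\sA_i>0$. The second inequality in \eqref{goal} is equivalent to $\widehat\sA_i\widehat\sC_i-y\widehat\sB_i^2>0$. Now
\begin{align*}
\widehat\sA_1\widehat\sC_1-y\widehat\sB_1^2
&=2704-21102y+61996y^2-76125y^3+49590y^4-8147y^5+494y^6\\
&=(52-203y+180y^2-20y^3)^2+10y\\
&\quad+y^2(2067-965y+1000y^2)+y^4(8070-947y+94y^2),\\
\widehat\sA_2\widehat\sC_2-y\widehat\sB_2^2
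&=1792-2556y+8686y^2-38382y^3+54636y^4-8069y^5+494y^6\\
&=y^2(87-220y+18y^2)^2+(1792-2556y+1000y^2)\\
&\quad+y^2(117-102y+104y^2)+y^4(3000-149y+170y^2).
\end{align*}
The five quadratics that are not squared have negative discriminant. Both expressions are therefore positive for $y\ge0$.
\end{proof}

Since $3-2\sqrt2<\frac3{16}$, these three lemmas provide a $q$-admissible weight for every $q\in J$ whenever \eqref{range} holds. We now patch the weights together.

\begin{lemma}\label{L:pw}
Assume \eqref{range}. There are $\eta,C>0$, depending on $n,N,p$, with the following property. For every $a\in\mathcal C_\eta$ there is a smooth map $V$ on $\R^{N\times n}$ such that $V(P)$ is a linear combination of $I$ and $P^TP$, $0<V(P)\le Ca(|P|)^2I$, and
\begin{equation}\label{pw}
a(|\nabla\bu|)^2|\nabla^2\bu|^2\le C\big|\dv(a(|\nabla\bu|)\nabla\bu)\big|^2+\dv X_V[\bu]
\end{equation}
for every $\bu\in C^3$.
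\end{lemma}

\begin{proof}
Let $W$ be $q$-admissible. By compactness of the set $\{|P|=|\nabla^2\bu|=1\}$, after multiplying $W$ by a large constant we have
\begin{equation}\label{fins}
2|\nabla^2\bu|^2\le C|\Delta\bu-\theta P\bz|^2+\Q\qquad\text{for }|P|=1
\end{equation}
and for all Hessians. We can arrange, by continuity, that \eqref{fins} holds with the same $W$ and $C$ for all exponents near $q$. Cover $J$ by finitely many such neighbourhoods, with weights $W_i$, and let $\{\chi_i\}$ be a subordinate smooth partition of unity. We may assume that near $q=1$ the only weight used is a multiple of $I$. Since $\Q$ is linear in $W$, inequality \eqref{fins} holds for every $q\in J$ with the weight $\sum_i\chi_i(q)W_i$. Define
\[
V(P)=a(|P|)^2\sum_i\chi_i\big(q_a(|P|)\big)W_i(P).
\]
Near $P=0$ this is a constant multiple of $I$. So $V$ is smooth, and \eqref{pw} is immediate where $\nabla\bu=0$.

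At any other point, let $q=q_a(|\nabla\bu|)$. The logarithmic derivatives of $a(t)$ and $t^{q-1}$ agree at $t=|\nabla\bu|$, and \eqref{boch} involves only $V$ and its first derivatives. Hence \eqref{fins} and scaling give \eqref{pw}, with a factor $2$ on the left, up to the terms in which some $\chi_i(q_a)$ is differentiated. These terms are bounded by $C'\eta\,a(|\nabla\bu|)^2|\nabla^2\bu|^2$, with $C'=C'(n,N,p)$. Take $\eta=1/C'$.
\end{proof}

We shall use two known inequalities on a bounded Lipschitz domain $\Omega$. The first is
\begin{equation}\label{interp}
\|v\|_{L^2(\Omega)}\le\varepsilon\|\nabla v\|_{L^2(\Omega)}+C(n,\varepsilon,L_\Omega,d_\Omega)\|v\|_{L^1(\Omega)},\qquad\varepsilon>0 .
\end{equation}
On a ball of radius at least $\varepsilon$, the constant can be taken to be $C(n)\varepsilon^{-n/2}$. The second is Maz'ya's trace inequality (\cite[Section 2.5.2]{Ma}, \cite[Lemma 3.5]{CM2}). There are $r_1$ and $C$, depending on $n,L_\Omega,d_\Omega$, such that
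\begin{equation}\label{trace}
\int_{\partial\Omega}v^2|\B|\,d\hh\le C\,\K_\Omega(r)\int_\Omega|\nabla v|^2dx
\end{equation}
for $r\le r_1$ and every Lipschitz function $v$ compactly supported in a ball of radius $r$ centred on $\partial\Omega$.

\begin{proof}[Proof of Theorem \ref{T:key}]
The map $P\mapsto a(|P|)P$ is smooth with bounded derivative. So $\bu\mapsto\bA$ is continuous from $W^{2,2}$ to $W^{1,2}$, and we may assume that $\bu$ is smooth up to the boundary. In (ii), an approximation preserving the boundary condition is obtained by solving $\bv-\Delta\bv={\bf g}$ under that condition, with smooth ${\bf g}$ tending to $\bu-\Delta\bu$ in $L^2$.

We have $|\nabla\bA|\le Ca|\nabla^2\bu|$ and $|X_V|\le Ca|\bA||\nabla^2\bu|$. Multiply \eqref{pw} by $\varphi^2$, with $\varphi$ smooth, integrate by parts, and use Young's inequality. This gives
\begin{equation}\label{cacc}
\frac1C\int_\Omega\varphi^2|\nabla\bA|^2\le C\int_\Omega\big(\varphi^2|\dv\bA|^2+|\nabla\varphi|^2|\bA|^2\big)+\int_{\partial\Omega}\varphi^2X_V\cdot\nu\,d\hh .
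\end{equation}

(i) Let $R\le R_1<R_2\le2R$, and let $\varphi$ be a cutoff between $B_{R_1}$ and $B_{R_2}$. Combine \eqref{cacc} with \eqref{interp} on $B_{R_2}$, taking for $\varepsilon$ a small multiple of $R_2-R_1$. We obtain
\[
\|\nabla\bA\|_{L^2(B_{R_1})}\le\tfrac12\|\nabla\bA\|_{L^2(B_{R_2})}+C\|\dv\bA\|_{L^2(B_{2R})}+C(R_2-R_1)^{-\frac n2-1}\|\bA\|_{L^1(B_{2R})}.
\]
The iteration lemma \cite[Chapter V, Lemma 3.1]{Gi} removes the first term on the right. Another use of \eqref{interp} yields \eqref{loc}.

(ii) At a boundary point write $V=\beta I+\beta'P^TP$. Under \eqref{dir} we have $P=\partial_\nu\bu\otimes\nu$, and under \eqref{neu} we have $P\nu=0$. In both cases $P^TP$ is singular, so $\beta$ is an eigenvalue of $V$ and $0<\beta\le Ca^2$. In both cases, too, \eqref{X} shows that the term $\beta'P^TP$ contributes nothing to $X_V\cdot\nu$. Orient $\B$ so that it is nonnegative for convex domains. Tangential differentiation of the boundary condition gives
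\[
X_V\cdot\nu=\beta\big(\tfrac12\partial_\nu|\nabla\bu|^2-\partial_\nu\bu\cdot\Delta\bu\big)=
\begin{cases}-\beta\,(\tr\B)\,|\nabla\bu|^2&\text{under \eqref{dir},}\\[2pt]
-\beta\sum_\alpha\B(\nabla u^\alpha,\nabla u^\alpha)&\text{under \eqref{neu}.}\end{cases}
\]
If $\Omega$ is convex, the boundary integral in \eqref{cacc} can be dropped. In general $|X_V\cdot\nu|\le C|\B||\bA|^2$. If $\varphi$ is supported in a ball of radius $r$ centred on $\partial\Omega$, then \eqref{trace} bounds that integral by
\[
C\K_\Omega(r)\int_\Omega\big(\varphi^2|\nabla\bA|^2+|\nabla\varphi|^2|\bA|^2\big).
\]
The first part is absorbed on the left of \eqref{cacc} if $c_1$ is small.

Choose functions $\varphi_i$, each supported in such a ball or in $\Omega$, with $\sum\varphi_i^2=1$ and $\sum|\nabla\varphi_i|^2\le Cr^{-2}$ on $\overline\Omega$. Summing over $i$ gives
\[
\|\nabla\bA\|_{L^2(\Omega)}\le C\|\dv\bA\|_{L^2(\Omega)}+Cr^{-1}\|\bA\|_{L^2(\Omega)} .
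\]
Now \eqref{glob} follows from \eqref{interp}.
\end{proof}

\section{Local estimates}\label{S:loc}

An \emph{approximable local solution} to \eqref{sys} is a measurable function $\bu$, together with a matrix field denoted by $\nabla\bu$, with the following property. There are $\bff_k\in C^\infty(\Omega,\R^N)$ with $\bff_k\to\bff$ in $L^2_{\rm loc}$, and local weak solutions $\bu_k\in W^{1,p}_{\rm loc}(\Omega,\R^N)$ with data $\bff_k$, such that $\bu_k\to\bu$ and $\nabla\bu_k\to\nabla\bu$ a.e., and
\[
\int_{\Omega'}|\nabla\bu_k|^{p-1}dx\to\int_{\Omega'}|\nabla\bu|^{p-1}dx<\infty\qquad\text{for every open }\Omega'\subset\subset\Omega .
\]
This includes the solutions of \cite{CM2}. As in \cite{BCDM}, we do not require $\bu$ to be weakly differentiable.

Let $\eta$ be as in Theorem \ref{T:key}. For $m\ge2$, choose a smooth function $q_m:(0,\infty)\to J$ that equals $p-1$ on $[\frac1m,m]$, equals $1$ near $0$ and near $\infty$, and satisfies $|tq_m'(t)|\le\eta$. Set
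\[
a_m(t)=\exp\int_1^t\frac{q_m(y)-1}y\,dy,\qquad A_m(P)=a_m(|P|)P,\qquad A(P)=|P|^{p-2}P .
\]
Then $a_m\in\mathcal C_\eta$, the function $ta_m(t)$ is increasing, and $A_m=A$ for $\frac1m\le|P|\le m$. With $\ell=\min\{p,2\}$,
\begin{equation}\label{coerc}
\max\{|P|^\ell,|A_m(P)|\}\le1+A_m(P)\cdot P .
\end{equation}
For fixed $m$, the derivative of $A_m$ is bounded and uniformly positive definite. By the classical difference quotient method, weak solutions to
\begin{equation}\label{sysm}
-\dv A_m(\nabla\bu_m)=\bff
\end{equation}
with smooth $\bff$ are in $W^{2,2}_{\rm loc}$. In a smooth bounded domain, under \eqref{dir} or \eqref{neu}, they are in $W^{2,2}$.

\begin{lemma}\label{L:lim}
Let $G$ be a bounded Lipschitz domain and $\bu_m\in W^{1,2}(G,\R^N)$. Suppose that $\int_G\big(|\bu_m|^\ell+A_m(\nabla\bu_m)\cdot\nabla\bu_m\big)$ is bounded, and that $A_m(\nabla\bu_m)$ is bounded in $W^{1,2}_{\rm loc}(G)$. Then there is $\bv\in W^{1,p}(G,\R^N)$ such that, along a subsequence, $\bu_m\rightharpoonup\bv$ in $W^{1,\ell}(G)$ and $A_m(\nabla\bu_m)\to A(\nabla\bv)$ in $L^2_{\rm loc}(G)$.
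\end{lemma}

\begin{proof}
By \eqref{coerc} and compactness, we may assume that $\bu_m\rightharpoonup\bv$ in $W^{1,\ell}(G)$, and that $A_m(\nabla\bu_m)\to{\bf U}$ in $L^2_{\rm loc}$ and a.e. Since $A_m^{-1}\to A^{-1}$ locally uniformly, $\nabla\bu_m\to A^{-1}({\bf U})$ a.e. Hence ${\bf U}=A(\nabla\bv)$. Fatou's lemma gives $\nabla\bv\in L^p(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:loc}]
Suppose first that $\bff$ is smooth and $\bu$ is a local weak solution. Fix a ball $B$ with $B_{2R}\subset\subset B\subset\subset\Omega$, and a function ${\bf g}\in C^\infty(\overline B,\R^N)$. Let $\bu_m\in{\bf g}+W^{1,2}_0(B,\R^N)$ solve \eqref{sysm} in $B$. Test the system with $\bu_m-{\bf g}$. By the monotonicity of $ta_m(t)$,
\[
A_m(P)\cdot Q\le\tfrac12A_m(P)\cdot P+A_m(2Q)\cdot Q\qquad\text{for all }P,Q\in\R^{N\times n}.
\]
Together with \eqref{coerc} and Poincar\'e's inequality, this bounds $\int_B\big(|\bu_m|^\ell+A_m(\nabla\bu_m)\cdot\nabla\bu_m\big)$. By \eqref{coerc} and Theorem \ref{T:key}(i), $A_m(\nabla\bu_m)$ is bounded in $W^{1,2}_{\rm loc}(B)$.

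The limit $\bv$ given by Lemma \ref{L:lim} is the weak solution to \eqref{sys} in $B$ with boundary values ${\bf g}$. By lower semicontinuity, $A(\nabla\bv)$ satisfies \eqref{loc}. Now let ${\bf g}\to\bu$ in $W^{1,p}(B)$. By the continuous dependence of weak solutions on the boundary data, $\bv\to\bu$ in $W^{1,p}(B)$. So \eqref{loc} holds for $A(\nabla\bu)$.

In general, apply this to the functions $\bu_k$ in the definition of approximable solution. The fields $A(\nabla\bu_k)$ are bounded in $W^{1,2}_{\rm loc}(\Omega)$ and converge a.e.\ to $A(\nabla\bu)$. Hence they converge in $L^2_{\rm loc}$ and weakly in $W^{1,2}_{\rm loc}$, and \eqref{loc} passes to the limit.
\end{proof}

\section{Global estimates}\label{S:glob}

An \emph{approximable solution} to \eqref{sys}$+$\eqref{dir}, or to \eqref{sys}$+$\eqref{neu}, is a measurable function $\bu$, together with a matrix field $\nabla\bu$, such that $\bu_k\to\bu$ and $\nabla\bu_k\to\nabla\bu$ a.e. Here the $\bu_k\in W^{1,p}(\Omega,\R^N)$ are weak solutions to the same boundary value problem with data $\bff_k\in C_0^\infty(\Omega,\R^N)$, and $\bff_k\to\bff$ in $L^2(\Omega)$. If $n=2$, then $L^2(\Omega)$ embeds in the dual of $W^{1,p}(\Omega)$ for every $p>1$, and this notion reduces to that of weak solution.

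We need two known facts about a bounded Lipschitz domain $\Omega$. First, by \cite[Proposition 5.1]{CM2}, for every $p>1$ a weak solution to either problem with $\bff\in C^\infty_0(\Omega,\R^N)$ satisfies
\begin{equation}\label{L1}
\|A(\nabla\bu)\|_{L^1(\Omega)}\le C(n,N,p,L_\Omega,d_\Omega)\|\bff\|_{L^2(\Omega)} .
\end{equation}
Second, suppose that $\partial\Omega\in W^{2,1}$ and that $\K_\Omega(r)$ is finite for small $r$. Then there are smooth bounded domains $\Omega_m\supset\Omega$ with $|\Omega_m\setminus\Omega|\to0$ and
\begin{equation}\label{dom}
L_{\Omega_m}+d_{\Omega_m}\le C,\qquad\limsup_{r\to0^+}\ \limsup_{m\to\infty}\K_{\Omega_m}(r)\le C\lim_{r\to0^+}\K_\Omega(r),
\end{equation}
where $C=C(n,L_\Omega,d_\Omega)$. See \cite[Lemma 5.2]{CM2}, and \cite{An} for a detailed construction.

\begin{proof}[Proof of Theorem \ref{T:cap}]
\emph{Step 1.} Let $\bff\in C_0^\infty(\Omega,\R^N)$, extended by zero, and let $\bu$ be a weak solution. By \eqref{dom}, the constants $c_1,r_1$ of Theorem \ref{T:key}(ii) can be taken to be the same for all $\Omega_m$. If $c_0$ is small enough, there is $r\le r_1$ such that $\K_{\Omega_m}(r)\le c_1$ for all large $m$.

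Let $\bu_m\in W^{2,2}(\Omega_m,\R^N)$ solve \eqref{sysm} in $\Omega_m$ under the relevant boundary condition. In the Neumann case, normalize it by $\int_\Omega\bu_m=0$. Write $\bA_m=A_m(\nabla\bu_m)$. Testing with $\bu_m$ gives $\int_{\Omega_m}\bA_m\cdot\nabla\bu_m=\int_\Omega\bff\cdot\bu_m$. By \eqref{coerc} and Poincar\'e's inequality, this quantity is bounded, and so are $\|\bu_m\|_{W^{1,\ell}(\Omega)}$ and $\|\bA_m\|_{L^1(\Omega_m)}$. By \eqref{glob},
\begin{equation}\label{Am}
\|\bA_m\|_{W^{1,2}(\Omega_m)}\le C\big(\|\bff\|_{L^2(\Omega)}+\|\bA_m\|_{L^1(\Omega_m)}\big),
\end{equation}
with $C$ independent of $m$ and $\bff$. In particular, $\|\bA_m\|_{L^1(\Omega_m\setminus\Omega)}\to0$. Lemma \ref{L:lim} gives $\bv\in W^{1,p}(\Omega,\R^N)$ such that, along a subsequence, $\bA_m\to A(\nabla\bv)$ weakly in $W^{1,2}(\Omega)$ and strongly in $L^2(\Omega)$.

In the Dirichlet case, the extensions of $\bu_m$ by zero are bounded in $W^{1,\ell}(\R^n)$, and their limit vanishes a.e.\ outside $\Omega$. So $\bv$ has zero trace. We can pass to the limit in the weak form of \eqref{sysm}, with test functions in $C_0^\infty(\Omega)$ in the Dirichlet case and in $C^\infty(\R^n)$ in the Neumann case. Thus $\bv$ is a weak solution, and $\nabla\bv=\nabla\bu$ by uniqueness. Letting $m\to\infty$ in \eqref{Am} and using \eqref{L1}, we obtain the upper bound in \eqref{main}.

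\smallskip\noindent\emph{Step 2.} Let $\bff\in L^2(\Omega,\R^N)$, and let $\bu_k,\bff_k$ be as in the definition of approximable solution. By Step 1, $\|A(\nabla\bu_k)\|_{W^{1,2}(\Omega)}\le C\|\bff_k\|_{L^2(\Omega)}$. Since $A(\nabla\bu_k)\to A(\nabla\bu)$ a.e., the convergence is also weak in $W^{1,2}(\Omega)$. This gives the upper bound in \eqref{main}. It also gives $-\dv A(\nabla\bu)=\bff$, whence the lower bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:marc}]
By \cite[Lemmas 3.5 and 3.7]{CM2}, for small $r$,
\[
\K_\Omega(r)\le C(n,L_\Omega,d_\Omega)\sup_{x\in\partial\Omega}\|\B\|_{\mathcal X(\partial\Omega\cap B_r(x))} .
\]
So Theorem \ref{T:cap} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:conv}]
Repeat the proof of Theorem \ref{T:cap} with smooth convex domains $\Omega_m\supset\Omega$ converging to $\Omega$ in the Hausdorff distance. Their diameters and Lipschitz characteristics are bounded, and Theorem \ref{T:key}(ii) requires no bound on $\K_{\Omega_m}$.
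\end{proof}

\section*{Appendix. Proof of Proposition \ref{P:no}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Suppose that \eqref{pw0} holds along a sequence $q=p-1\to0^+$, and let $\theta=1-q$. Restricting to maps of three variables with two components, we may assume that $n=3$ and $N=2$. Averaging over $O(2)\times O(3)$, we may assume that $X$ is equivariant under orthogonal changes of the target and of the domain. Write $X_j=\sum_i\alpha^{ij}(\partial_i\nabla\bu)$, where the $\alpha^{ij}=-\alpha^{ji}$ are $1$-forms on $\R^{2\times3}\setminus\{0\}$.

\smallskip\noindent\emph{Step 1: the form of $X$.}
Let $t\in(0,\frac\pi2)\setminus\{\frac\pi4\}$, $c=\cos t$, $s=\sin t$ and $D=c^2-s^2$. Parametrize the matrices with zero third column near ${\rm diag}(c,s)$ as $\rho\,R_\psi\,{\rm diag}(\cos t,\sin t)R_\phi^T$, where $R_\phi,R_\psi$ are plane rotations. At ${\rm diag}(c,s)$,
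\[
dP_{12}=c\,d\phi-s\,d\psi,\qquad dP_{21}=c\,d\psi-s\,d\phi .
\]
At a diagonal matrix, equivariance under changes of sign of the coordinates forces $\alpha^{12}$ to be a combination of $dP_{12}$ and $dP_{21}$, and $\alpha^{3k}$ to be a multiple of $dP_{k3}$. Hence there are $C^1$ functions $F,G,h_1,h_2$ of $t$ such that
\[
\alpha^{21}=\rho^{2q}(G\,d\psi-F\,d\phi)
\]
on matrices with zero third column, and $\alpha^{3k}=-\rho^{2q}h_k\,dP_{k3}/P_{kk}$ at diagonal matrices. Exchanging the indices $1$ and $2$ shows that the map $t\mapsto\frac\pi2-t$ preserves $F$ and $G$, and exchanges $h_1$ and $h_2$. Put $\delta=h_2-h_1$.

\smallskip\noindent\emph{Step 2: axially symmetric test maps.}
Given $(\zeta,\tau,w)\in\R^3\setminus\{0\}$, let ${\bf U}:\R^2\to\R^2$ be quadratic, with $\nabla{\bf U}(0)={\rm diag}(c,s)$,
\[
U^1_{11}=c\zeta-s\tau,\qquad U^2_{12}=s\zeta+c\tau,\qquad U^1_{22}=s\tau-qc\zeta-cw,
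\]
and the remaining second derivatives zero. At the origin, $\partial_1\rho=\zeta$, $\partial_1t=\tau$ and $\partial_2\rho=\partial_2t=0$. Moreover, $\phi_2=\partial_2\phi$ and $\psi_2=\partial_2\psi$ are given by
\[
D\phi_2=(s^2-qc^2)\zeta+2cs\,\tau-c^2w,\qquad D\psi_2=\theta cs\,\zeta+\tau-cs\,w .
\]
Near the origin of $\R^3$, let $\bu$ agree with ${\bf U}$ on $\{x_3=0\}$ and be invariant under rotations about the line $\{x_1=-1/w,\ x_3=0\}$. If $w=0$, let $\bu$ be independent of $x_3$. On $\{x_3=0\}$ we have $\bu_3=0$ and $\bu_{33}=\widetilde w\,\bu_1$, where $\widetilde w=w/(1+wx_1)$. Thus $\bu$ satisfies \eqref{ker} at the origin, and $\dv X(0)>0$ by \eqref{pw0}.

On the same plane,
\[
(X_1,X_2)=X'-\widetilde w\,h\,{\bf e}_1,\qquad h=\rho^{2q}R_\phi\,{\rm diag}(h_1,h_2)R_\phi^T,
\]
where $X'=\big(\alpha^{21}(\partial_2\nabla\bu),-\alpha^{21}(\partial_1\nabla\bu)\big)$. By axial symmetry, $\dv X=\partial_1X_1+\partial_2X_2+\widetilde wX_1$. Since $\partial_1\widetilde w=-\widetilde w^2$, at the origin this equals $\dv X'+w(X'_1-\partial_1h_{11}-\partial_2h_{12})$. Consequently, the quadratic form
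\begin{equation}\label{form}
(2qG\zeta+G'\tau)\psi_2-(2qF\zeta+F'\tau)\phi_2+w\big[G\psi_2+(\delta-F)\phi_2-2qh_1\zeta-h_1'\tau\big]
\end{equation}
is positive definite in $(\zeta,\tau,w)$. Denote by $[\zeta\zeta],[\zeta\tau],\dots$ its coefficients. The symbols $O$ and $o$ below refer to $q\to0^+$, locally uniformly in $t\in(0,\frac\pi2)\setminus\{\frac\pi4\}$.

\smallskip\noindent\emph{Step 3: the functions $F$ and $G$.}
Let $S=|F|+|G|$ and $T=|F'|+|G'|$. Then
\[
[\zeta\zeta]=\frac{2q}D\big(s(cG-sF)+O(qS)\big),\quad[\tau\tau]=O(T),\quad[\zeta\tau]=\frac sD(cG'-sF')+O\big(q(S+T)\big).
\]
In particular, $S>0$. Use the inequality $[\zeta\tau]^2\le4[\zeta\zeta][\tau\tau]$ at $t$ and at $\frac\pi2-t$. It shows that both $cG'-sF'$ and $sG'-cF'$ are $O\big(q(S+T)+\sqrt{qST}\big)$. Since $D\ne0$, it follows that $T=O(qS)$.

Multiply \eqref{form} by a positive constant so that $S(\frac\pi8)=2$. By Gronwall's lemma, along a subsequence $(F,G)$ converges locally uniformly to a constant $(F_0,G_0)$, and $T=O(q)$. Positivity of $[\zeta\zeta]$ at $t$ and at $\frac\pi2-t$ gives $cG_0\ge sF_0$ and $cF_0\ge sG_0$ for all $t\in(0,\frac\pi4)$. Therefore $F_0=G_0=1$.

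\smallskip\noindent\emph{Step 4: the contradiction.}
Now $[\zeta\zeta]$ and $[\tau\tau]$ are $O(q)$, and $[ww]=O(1+|\delta|)$. Hence $[\zeta w]$ and $[\tau w]$ are $o(1+|\delta|)$. Writing out $[\zeta w]$ at $t$ and at $\frac\pi2-t$, we get
\[
2qh_1=\frac{(\delta-1)s^2+cs}D+o(1+|\delta|),\qquad2qh_2=\frac{(\delta+1)c^2-cs}D+o(1+|\delta|).
\]
Subtracting the two relations shows that $\delta\to-(c-s)/(c+s)$. Then
\[
2qh_1\to\frac{cs}{(c+s)^2}.
\]
On the other hand, $[\tau w]=-h_1'+O(1)$, so $h_1'=O(1)$. The limit of $qh_1$ must then be constant on $(0,\frac\pi4)$, which it is not. \qed

\end{document}
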